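# A Beurling theorem for de Branges–Rovnyak spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the invariant subspaces of the shift on every non-extreme de Branges–Rovnyak space $\mathcal H(b)$. Each is defined by an inner divisor and a single weak type condition on the unit circle. After a normalization the parameters are unique, and inclusion of subspaces becomes divisibility of parameters. If the Clark measure of $b$ is an $A_\infty$ weight, then $f$ is cyclic if and only if it is outer and the radial zero set of $f/(1-b)$ is polar. If the mate of $b$ vanishes at only finitely many points, then the subspaces with a given inner divisor form a product of chains. The weak type description extends to the spaces $\mathcal H(B)$, where $B$ is any finite or infinite row Schur function with a mate.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on the boundary $\mathbb T$ of the unit disc $\mathbb D$. For $b$ in the unit ball of $H^\infty$, the de Branges–Rovnyak space $\mathcal H(b)$ has the reproducing kernel
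$$K^b_\lambda(z)=\frac{1-b(z)\overline{b(\lambda)}}{1-z\bar\lambda}.$$
The basic theory can be found in [10, 19]. We assume that $b$ is non-extreme. Then it has a *mate* $a$, the outer function with $a(0)>0$ and $|a|^2+|b|^2=1$ on $\mathbb T$. The shift $M_z$ is bounded on $\mathcal H(b)$, and the space contains $b$, $aH^2$, and the polynomials.

Luo, Gu, and Richter [15] showed that these shifts, together with their analogues for operator-valued Schur functions $B$, model all analytic expansive operators. They asked which properties of the shift can be read from the mate, and gave an answer for rational $B$. We consider arbitrary $b$, and ask for the whole lattice of closed invariant subspaces.

This problem goes back to Sarason [17], who solved it for $b=(1+z)/2$. The rational case is also known; see [6, 9] and their references. Aleman and Malman [2] proved, for all spaces of finite rank, that a nonzero invariant subspace is generated by a wandering vector $\phi$, has the form $\phi\mathcal H(C)$, and can be recovered from $\phi$ by a division criterion. Their theorem does not say which $\phi$ occur. Bergman [6] described the cyclic vectors when the closure of $aH^2$ has finite codimension, and gave necessary conditions and sufficient conditions in general.

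By Lemma 4.7 of [15] we may assume $b(0)=0$. For $\alpha\in\mathbb T$ the integral of $(1-|b|^2)/|\alpha-b|^2$ is at most $1$, and its mean over $\alpha$ equals $1$. Since $\mathcal H(\bar\alpha b)=\mathcal H(b)$, we may therefore also assume that
$$w=\frac{1-|b|^2}{|1-b|^2}\quad\text{satisfies}\quad\int w\,dm=1. \tag{1.1}$$
In other words, the Clark measure of $b$ is $w\,dm$.

Let $\mathcal W$ be the space of measurable functions $g$ on $\mathbb T$ with $m(|g|>t)=o(1/t)$ as $t\to\infty$. We call a pair $(\Theta,h)$ *admissible* if $\Theta$ is inner, $h$ is outer,
$$\int|h|^2w\,dm<\infty,\qquad\text{and}\qquad J=\Theta\bar h/h\ \text{ is inner}.$$
For such a pair set
$$\mathcal M(\Theta,h)=\Big\{f\in\mathcal H(b)\cap\Theta H^2:\ \frac{hf}{1-b}\in\mathcal W\Big\}.$$

**Theorem 1.1.** *The nonzero closed invariant subspaces of $(M_z,\mathcal H(b))$ are exactly the sets $\mathcal M(\Theta,h)$ with $(\Theta,h)$ admissible.*

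For $b=0$ the weak type condition is automatic, and this is Beurling's theorem. Suppose that $b$ is rational and that $a$ has zeros of order $n_j$ at the points $\zeta_j\in\mathbb T$. Then one can take $h=\prod(z-\zeta_j)^{-k_j}$ with $0\le k_j\le n_j$, and the condition says that $f$ vanishes to order $k_j$ at $\zeta_j$.

Different pairs may give the same subspace. Write $N^+$ for the Smirnov class and $C\omega$ for the Cauchy integral of $\omega\in L^1$. We call an admissible pair *normalized* if
$$h(0)>0,\qquad J(0)=0,\qquad 1/h\in H^2,\qquad C(|h|^2w)-1\in JN^+ .$$
In this case $C(|h|^2w)=1/(1-Jc)$ for a non-extreme $c$ in the unit ball of $H^\infty$. We denote its mate by $a_c$. Inner functions that differ by a constant factor are identified.

**Theorem 1.2.** *(a) Every invariant subspace other than $(0)$ and $\mathcal H(b)$ equals $\mathcal M(\Theta,h)$ for exactly one normalized pair, and every normalized pair gives such a subspace.*

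*(b) Let $(\Theta_1,h_1)$ be normalized and $(\Theta_2,h_2)$ admissible. Then $\mathcal M(\Theta_1,h_1)\subseteq\mathcal M(\Theta_2,h_2)$ if and only if $\Theta_2$ divides $\Theta_1$ and $h_2/h_1\in H^2$.*

*(c) If $(\Theta,h)$ is normalized, then multiplication by $\Theta a/a_c$ is a unitary operator from $\mathcal H(c)$ onto $\mathcal M(\Theta,h)$.*

**Corollary 1.3.** *A function $f\in\mathcal H(b)$ is cyclic if and only if it is outer and there is no nonconstant $R\in N^+\cap L^2(w)$ with real boundary values such that $Rf/(1-b)\in\mathcal W$.*

For $f=a$ this is Sarason's theorem that $aH^2$ is dense exactly when $a^2/(1-b)^2$ is an exposed point of the unit ball of $H^1$ [19]. Thus a metric criterion for cyclicity, valid for all $b$, would contain a metric description of the exposed points. We do not solve that problem. We do obtain a metric criterion for Muckenhoupt weights.

Let $\nu^\star$ be the Hardy–Littlewood maximal function of a measure $\nu$. We call a Borel subset of $\mathbb T$ *$w$-polar* if it carries no nonzero positive measure $\nu$ with $\nu^\star\in L^2(w)$. The next theorem is an analogue of the criterion that Brown and Shields [8] proposed for the Dirichlet space.

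**Theorem 1.4.** *Let $w\in A_\infty$. Then $f\in\mathcal H(b)$ is cyclic if and only if $f$ is outer and the set where $f/(1-b)$ has radial limit $0$ is $w$-polar.*

If $\inf_{\mathbb D}(|a|+|b|)>0$, then $\mathcal H(b)=T_{\bar a}H^2$ [19]. In that case (2.3) below shows that Theorems 1.1 and 1.4 also hold with $|a|^2$ in place of $w$ and without the factor $1-b$.

Let $E$ be the set of points of $\mathbb T$ near which $1/a$ is not essentially bounded. The *inner divisor* of a subspace is the greatest common divisor of the inner factors of its elements.

**Theorem 1.5.** *Suppose that $E$ is finite, and let $\Theta$ be inner. Then the invariant subspaces with inner divisor $\Theta$ form a lattice that is a product of totally ordered lattices, one for each point of $E$.*

Finally, let $B=(b_1,b_2,\dots)$ be a finite or infinite row Schur function with $B(0)=0$. We say that $B$ has a mate if $\log(1-BB^*)\in L^1$. For finite rows this is equivalent to boundedness of the shift [2]. If $B$ has a mate, then there is an outer operator function $A$, with values in $\mathcal B(\mathcal D,\mathcal E)$, such that $A^*A=I-B^*B$ on $\mathbb T$. Put $\varphi=BA^{-1}$.

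**Theorem 1.6.** *If $B$ has a mate, then the nonzero closed invariant subspaces of $(M_z,\mathcal H(B))$ are exactly the sets*
$$\{f\in\mathcal H(B)\cap\Theta H^2:\ hf\in\mathcal W\},$$
*where $\Theta$ is inner and $h\in H^2+\varphi H^2(\mathcal E)$ satisfies $\Theta\bar h\in zN^+$. Furthermore, the polynomials are weak\* dense in the multiplier algebra of $\mathcal H(B)$.*

Several of the ideas below come from earlier work. Our main tools are Aleksandrov's uniqueness theorem [1] and the Hitt–Sarason theory of nearly invariant subspaces [14, 18]. Annihilators were described through pseudocontinuations in [3]. The Clark model and weak type estimates were applied to cyclicity in [6], and for outer functions Lemma 3.1 and Corollary 1.3 are close to that work. Subspaces of the form $\phi\mathcal H(c)$ also arise in lossless inverse scattering [4]. The proof of Theorem 1.5 adapts the argument of de Branges's ordering theorem [7].

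Section 2 collects the tools. Theorems 1.1 and 1.2 and Corollary 1.3 are proved in Section 3, and Theorems 1.4, 1.5, and 1.6 in Sections 4, 5, and 6. The examples in Section 7 show why zeros and multiplicities cannot describe the lattice in general.

## 2. Preliminaries

We identify functions in $N^+$ with their boundary values, and we use that $N^+\cap L^p=H^p$. We write $Lf=(f-f(0))/z$, $K_J=H^2\ominus JH^2$, and $[f]$ for the invariant subspace generated by $f$. The Poisson kernel is $P_\lambda$.

The vector space $\mathcal W$ contains $L^1$ and is stable under multiplication by bounded functions. Set $\mathcal W^+=\mathcal W\cap N^+$. If $g\in\mathcal W$, then
$$\int\log^+\frac{2|g|}{t}\,dm=\int_{t/2}^\infty m(|g|>s)\,\frac{ds}{s}=o(1/t). \tag{2.1}$$

For $\omega\in L^1$ and $|\lambda|\ne1$ let
$$C\omega(\lambda)=\int\frac{\omega(\xi)}{1-\bar\xi\lambda}\,dm(\xi).$$
Let $C_+\omega$ and $C_-\omega$ be its boundary values from inside and from outside. Kolmogorov's weak type theorem and the density of the trigonometric polynomials give
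$$\omega=C_+\omega-C_-\omega,\qquad C_+\omega\in\mathcal W^+,\qquad \overline{C_-\omega}\in z\mathcal W^+. \tag{2.2}$$

The following lemma is due to Aleksandrov [1]. We include a short proof.

**Lemma 2.1.** *If $g\in\mathcal W^+$ and $\bar g\in N^+$, then $g$ is constant.*

*Proof.* By considering $g+\bar g$ and $i(g-\bar g)$ we may assume that $g$ is real on $\mathbb T$. Let $U_t(\zeta)=|\operatorname{Im}\arcsin(\zeta/t)|$ be the Green function of $\mathbb C\setminus[-t,t]$ with pole at infinity. It is subharmonic in $\mathbb C$, is at most $\log^+|\zeta|$ plus a constant, and is at most $\log^+(2|\zeta|/t)$ for real $\zeta$. Since $g\in N^+$, we obtain from (2.1)
$$U_t(g(\lambda))\le\int P_\lambda\log^+\frac{2|g|}{t}\,dm=o(1/t),\qquad\lambda\in\mathbb D .$$
But $tU_t(\zeta)\to|\operatorname{Im}\zeta|$ as $t\to\infty$. Hence $g$ is real in $\mathbb D$. ∎

By a *weight* we mean a function $w\ge0$ with $\int w\,dm=1$ and $\log w\in L^1$. The formula $Cw=1/(1-b)$ in $\mathbb D$ is a one-to-one correspondence between weights and the non-extreme functions $b$ with $b(0)=0$ that satisfy (1.1).

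Put $F=a/(1-b)$. Then $H^2(w)=N^+\cap L^2(w)=H^2/F$ is the closure of the polynomials in $L^2(w)$, and
$$V=V_w:H^2(w)\to\mathcal H(b),\qquad Vp=(1-b)\,C(pw), \tag{2.3}$$
is unitary ([19], Chapter III). If $f\in\mathcal H(b)$, $g=f/(1-b)$, and $q$ is a polynomial, then
$$\langle f,Vq\rangle=\sum_n\hat g(n)\overline{\hat q(n)} . \tag{2.4}$$
By continuity this also holds if $g$ is a polynomial and $q\in H^2(w)$. It follows that $M_z^*V=VL$. So $\mathcal N\mapsto V(\mathcal N^\perp)$ is a bijection from the $L$-invariant subspaces of $H^2(w)$ onto the invariant subspaces of $\mathcal H(b)$.

We will use Hitt's theorem [14, 18] in the following form. Let $\mathcal F\ne(0)$ be a closed subspace of $H^2$ such that $f/z\in\mathcal F$ whenever $f\in\mathcal F$ and $f(0)=0$. Let $g$ be the unit vector in $\mathcal F\ominus(\mathcal F\cap zH^2)$ with $g(0)>0$. Then $\mathcal F=gK$, where either $K=H^2$ or $K=K_J$ for an inner function $J$ with $J(0)=0$. Moreover, $\|gk\|_2=\|k\|_2$ for all $k\in K$.

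Recall also that $\mathcal H(Jc)=K_J\oplus J\mathcal H(c)$ for inner $J$, where $K_J$ carries the $H^2$-norm and multiplication by $J$ is isometric [19]. The next lemma is essentially in [18].

**Lemma 2.2.** *Let $v$ be a weight with $Cv=1/(1-\beta)$, and let $J$ be inner with $J(0)=0$. Then $K_J$ is contained isometrically in $L^2(v)$ if and only if $\beta=Jc$ for some $c\in H^\infty$. In this case $V_v$ maps $H^2(v)\ominus K_J$ onto $J\mathcal H(c)$.*

*Proof.* Let $k_\lambda$ be the reproducing kernel of $K_J$. For $p\in H^2(v)$,
$$\langle p,k_\lambda\rangle_{L^2(v)}=C(pv)(\lambda)-J(\lambda)\,C(p\bar Jv)(\lambda). \tag{2.5}$$
If the inclusion is isometric, then the choice $p=1$ gives $\beta/(1-\beta)=JC(\bar Jv)$. Hence $J$ divides $\beta$.

Conversely, let $\beta=Jc$, and let $k\in K_J$ be bounded. Then
$$kv=\frac{k}{1-\beta}+\frac{k\bar\beta}{1-\bar\beta}.$$
The first term is in $\mathcal W^+$, and the conjugate of the second is in $z\mathcal W^+$. By (2.2) and Lemma 2.1, $C(kv)=k/(1-\beta)$, that is, $V_vk=k$. Bounded functions are dense in $K_J$ and $V_v$ is unitary, so both assertions follow. ∎

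## 3. The invariant subspaces of $\mathcal H(b)$

Let $p,q\in H^2(w)$ and $f=Vp$. For $|\lambda|>1$ put $q^*(\lambda)=\overline{q(1/\bar\lambda)}$ and
$$R_{f,q}(\lambda)=q^*(\lambda)\,C(pw)(\lambda)-C(p\bar qw)(\lambda). \tag{3.1}$$
With $\eta=1/\bar\lambda$, the conjugate of $(q^*(\lambda)-\overline{q(\xi)})/(1-\bar\xi\lambda)$ equals $\eta(q(\xi)-q(\eta))/(\xi-\eta)$. For small $\eta$ this is the sum of the series $\sum_{n\ge1}\eta^nL^nq$, which converges in $H^2(w)$. Thus for large $|\lambda|$,
$$R_{f,q}(\lambda)=\sum_{n\ge1}\lambda^{-n}\langle p,L^nq\rangle=\sum_{n\ge1}\lambda^{-n}\langle z^nf,Vq\rangle . \tag{3.2}$$

**Lemma 3.1.** *The following are equivalent:*

1. *$p\perp L^nq$ for all $n\ge1$;*
2. *$\bar qf/(1-b)=C_+(p\bar qw)$;*
3. *$\bar qf/(1-b)\in\mathcal W^+$.*

*Proof.* Let $R$ be the boundary function of $R_{f,q}$. By (2.2) we have $\bar R\in zN^+$ and
$$R=\bar q\,C_-(pw)-C_-(p\bar qw)=\frac{\bar qf}{1-b}-C_+(p\bar qw).$$
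By (3.2), conditions (1) and (2) both say that $R=0$. Clearly (2) implies (3). If (3) holds, then $R\in\mathcal W^+$, and Lemma 2.1 gives $R=0$. ∎

**Lemma 3.2.** *Let $(\Theta,h)$ be admissible. Then $\mathcal M(\Theta,h)$ is closed and invariant, contains $\Theta aH^2$, and has inner divisor $\Theta$.*

*If the pair is normalized, then $\mathcal N=hK_J$ is a closed $L$-invariant subspace of $H^2(w)$, and $\mathcal M(\Theta,h)=V(\mathcal N^\perp)$.*

*Proof.* Put $q=Jh\in H^2(w)$, so that $\bar q=\bar\Theta h$. Since $h$ and $1-b$ are outer, $f\in\mathcal M(\Theta,h)$ if and only if $\bar qf/(1-b)\in\mathcal W^+$. By Lemma 3.1,
$$\mathcal M(\Theta,h)=V\big(\{L^nq:n\ge1\}^\perp\big). \tag{3.3}$$
This subspace is closed and invariant. It contains $\Theta aH^2$ because $hF\in H^2$. Hence its inner divisor is $\Theta$.

Now let the pair be normalized. By Lemma 2.2, applied to $v=|h|^2w$, the map $k\mapsto hk$ is isometric on $K_J$. So $\mathcal N$ is closed. Since $J/\bar h=\Theta/h\in H^2$, we have
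$$1/h\in H^2\cap J\overline{H^2}=K_{zJ}=\mathbb C\oplus zK_J .$$
The identities $Lh=-h(0)\,h\,L(1/h)$ and $L(hk)=hLk+k(0)Lh$ now show that $\mathcal N$ is $L$-invariant. It contains $Lq=hJ/z$. Thus $V(\mathcal N^\perp)\subseteq\mathcal M(\Theta,h)$ by (3.3).

For the reverse inclusion let $f=Vp\in\mathcal M(\Theta,h)$, let $k\in K_J$ be bounded, and put $q_1=zhk$. Then $\bar q_1=(J\bar z\bar k)\,\bar q$, and $J\bar z\bar k\in H^\infty$. Hence $\bar q_1f/(1-b)\in\mathcal W^+$, and Lemma 3.1 gives $p\perp Lq_1=hk$. These functions are dense in $\mathcal N$. ∎

*Proof of Theorem 1.1 and Theorem 1.2 (a).* By Lemma 3.2 every $\mathcal M(\Theta,h)$ is a nonzero closed invariant subspace, and it is proper if the pair is normalized. Also $\mathcal H(b)=\mathcal M(1,1)$.

Let $\mathcal M=V(\mathcal N^\perp)$, where $\mathcal N$ is a nontrivial $L$-invariant subspace of $H^2(w)$. Hitt's theorem applies to $F\mathcal N$. It shows that $\mathcal N=hK$, where $h(0)>0$ and $k\mapsto hk$ is isometric on $K$. Since $Lh\in\mathcal N$, we have
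$$1-h(0)/h\in zK.$$
Thus $1/h\in H^2$, and $h$ is outer. If $K=H^2$, then the closed subspace $F\mathcal N=FhH^2$ would be all of $H^2$, which is excluded. So $K=K_J$ with $J(0)=0$, and $1/h\in K_{zJ}$.

It follows that $J/\bar h\in H^2$. Hence the unimodular function $\Theta=Jh/\bar h$ lies in $N^+$, and so it is inner. By Lemma 2.2 the pair $(\Theta,h)$ is normalized, and Lemma 3.2 gives $\mathcal M=\mathcal M(\Theta,h)$.

For uniqueness, consider any normalized pair that defines $\mathcal M$. Then $\Theta$ is the inner divisor of $\mathcal M$. Furthermore, $\langle hk,h\rangle=k(0)$ for $k\in K_J$. So $h$ is the unit vector in $\mathcal N$ that is positive at $0$ and orthogonal to the elements of $\mathcal N$ that vanish at $0$. ∎

*Proof of Theorem 1.2 (b) and (c).* Put $q_2=J_2h_2$. By (3.3) and Lemma 3.2, the inclusion in (b) holds if and only if $Lq_2\in h_1K_{J_1}$. This means that
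$$q_2\in\mathbb C+zh_1K_{J_1}=h_1K_{zJ_1}.$$
Since $q_2/h_1\in N^+$, this is equivalent to $J_1\bar q_2/\bar h_1\in H^2$. The last function equals $\Theta_1h_2/(\Theta_2h_1)$, and (b) follows.

For (c), let $v=|h|^2w$. The map $f=Vp\mapsto p_1=p/h$ is unitary from $\mathcal M(\Theta,h)$ onto $H^2(v)\ominus K_J$. By (2.5) and Lemma 3.1 with $q=Jh$,
$$C(p_1v)=J\,C(p_1\bar Jv)=J\,C(p\bar qw)=\frac{Jhf}{\Theta(1-b)}.$$
Hence $V_vp_1=Jf/\phi$, where
$$\phi=\frac{\Theta(1-b)}{(1-Jc)\,h}.$$
By Lemma 2.2, $f\mapsto f/\phi$ is unitary onto $\mathcal H(c)$. The outer functions $hF$ and $a_c/(1-Jc)$ are positive at $0$, and both have modulus $\sqrt v$. So they are equal, and $\phi=\Theta a/a_c$. ∎

*Proof of Corollary 1.3.* Cyclic vectors are outer, because $\mathcal H(b)$ contains $1$ and is continuously contained in $H^2$. If a function $R$ as in the statement exists, then Lemma 3.1 with $q=R$ shows that the nonzero vector $VLR$ is orthogonal to $[f]$.

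Conversely, if $f$ is outer and not cyclic, then $[f]=\mathcal M(1,h)$ for a normalized pair. Here $\bar h=Jh\in N^+$, and $h$ is not constant since $J(0)=0$. So one of $h+\bar h$ and $i(h-\bar h)$ can serve as $R$. ∎

## 4. Cyclic vectors and $A_\infty$ weights

In this section $w\in A_\infty$. Let $\mathcal K=\mathcal H(b)/(1-b)$, with the norm carried over from $\mathcal H(b)$. It contains the polynomials, and they are dense by (2.4).

For an arc $I$ put $Q(I)=\{r\xi:\xi\in I,\ 1-m(I)\le r\le1\}$. For a finite positive measure $\sigma$ on $\overline{\mathbb D}$ put
$$\sigma^\star(\xi)=\sup_{I\ni\xi}\frac{\sigma(Q(I))}{m(I)} .$$
For a function $u$ on $\mathbb T$ we write $u^\star=(|u|\,dm)^\star$, and $u^\#$ is its sharp maximal function. The inequalities of Coifman–Fefferman and Fefferman–Stein ([12], Chapter IV) say that for bounded $u$,
$$\|C_+u\|_{L^2(w)}\lesssim\|u^\star\|_{L^2(w)}\lesssim\|u^\#\|_{L^2(w)}+\|u\|_1 . \tag{4.1}$$

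**Lemma 4.1.** *Suppose that $\sigma^\star\in L^2(w)$, and that $\sigma$ either has compact support in $\mathbb D$ or is carried by $\mathbb T$. Then*
$$\int|g|\,d\sigma\lesssim\|\sigma^\star\|_{L^2(w)}\|g\|_{\mathcal K},\qquad g\in\mathcal K .$$
*In the second case $g$ stands for its radial limit, which exists $\sigma$-a.e.*

*Proof.* Let the support be compact in $\mathbb D$, and let $g=C(pw)$ with $p\in H^2(w)$. Choose a unimodular function $e$ with $g\bar e=|g|$, and put $u=\int P_\lambda\,e(\lambda)\,d\sigma(\lambda)$. Then
$$\int|g|\,d\sigma=\int p\,\overline{C_+u}\,w\,dm .$$
Let $I$ be an arc. The part of $\sigma$ in $Q(2I)$ contributes at most $\sigma(Q(2I))$ to $\|u\|_1$. For $k\ge1$ and $\lambda\in Q(2^{k+1}I)\setminus Q(2^kI)$, the oscillation of $P_\lambda$ on $I$ is $O(4^{-k}/m(I))$. Summing over $k$ gives $u^\#\lesssim\sigma^\star$. Also $\|u\|_1\le\sigma^\star$ everywhere. So the estimate follows from (4.1).

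Now let $\sigma$ be carried by $\mathbb T$. For a Borel function $r$ with $0\le r\le r_0<1$, the image of $\sigma$ under $\xi\mapsto r(\xi)\xi$ has maximal function at most $\sigma^\star$. By the first case and monotone convergence,
$$\int\sup_{r<1}|g(r\xi)|\,d\sigma(\xi)\lesssim\|\sigma^\star\|_{L^2(w)}\|g\|_{\mathcal K}.$$
The density of the polynomials now gives the radial limits. ∎

The next lemma replaces the function $R$ of Corollary 1.3 by a positive measure.

**Lemma 4.2.** *Let $R\in H^2(w)$ be nonconstant and real on $\mathbb T$. Let $g\in\mathcal K$ satisfy $Rg\in\mathcal W$. Then there is a nonzero positive measure $\nu$ on $\mathbb T$ such that $\nu^\star\in L^2(w)$ and $g$ has radial limit $0$ $\nu$-a.e.*

*Proof.* After multiplying $R$ by a real constant we may assume that $\operatorname{Im}R(z_0)=1$ for some $z_0\in\mathbb D$. Let $Z_t$ be Brownian motion started at $z_0$, let $\tau$ be its exit time from $\mathbb D$, and put $Y_t=\operatorname{Im}R(Z_t)$. Since $R$ is a quotient of bounded analytic functions, $Y_t\to Y_\tau=0$ almost surely as $t\uparrow\tau$.

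For $n\ge2$ let $\tau_n\le\tau$ be the first time that $Y$ takes one of the values $0,n$. Up to this time $Y$ is a bounded martingale. So the event $\Omega_n=\{Y_{\tau_n}=n\}$ has probability $1/n$, and $\tau_n<\tau$ on it. Hence
$$\sigma_n(S)=n\,\mathbb P\big(\Omega_n\cap\{Z_{\tau_n}\in S\}\big)$$
is a probability measure on the set $\{\operatorname{Im}R=n\}\subseteq\mathbb D$.

*Step 1: the functions $\sigma_n^\star$ have a common majorant in $L^2(w)$.* Let $R^\angle$ be the nontangential maximal function of $R$. We choose the aperture so large that, for every short arc $I$, the two cones at its endpoints cover $\mathbb D\cap\partial Q(I)$. Take $s>1$ with $w\in A_s$, and put $\delta=2/s$.

Then $|R|^\delta\in L^s(w)\subseteq L^1$. Since $R\in N^+$, the function $|R|^\delta$ is dominated in $\mathbb D$ by its Poisson integral. Thus $(R^\angle)^\delta\lesssim(|R|^\delta)^\star$. Two applications of Muckenhoupt's maximal theorem show that
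$$\Lambda=1+\big(((R^\angle)^\delta)^\star\big)^{1/\delta}\in L^2(w).$$

Let $I$ be so short that $z_0\notin Q(3I)$. In the two components of $3I\setminus I$ choose points $\xi_1,\xi_2$ with
$$R^\angle(\xi_j)^\delta\le\frac1{m(I)}\int_{3I}(R^\angle)^\delta\,dm .$$
Let $I'\supseteq I$ be the closed arc between them. Then $|R|\lesssim\inf_I\Lambda$ on $\mathbb D\cap\partial Q(I')$.

Let $\rho$ be the time at which $Z$ first hits $Q(I')$. The harmonic measure of $5I$ is bounded below on $\mathbb D\cap Q(I')$, so $\mathbb P(\rho<\tau)\lesssim m(I)$. By optional stopping,
$$\sigma_n(Q(I))\le\mathbb E\big[Y_{\tau_n};\,\rho\le\tau_n,\,\rho<\tau\big]=\mathbb E\big[Y_\rho;\,\rho\le\tau_n,\,\rho<\tau\big]\lesssim m(I)\inf_I\Lambda .$$
For longer arcs this bound is trivial. Hence $\sigma_n^\star\lesssim\Lambda$, uniformly in $n$.

*Step 2: $g$ is small on most of the mass of $\sigma_n$.* Let $\varepsilon>0$. The subharmonic function $v_n=\log^+(2|Rg|/(\varepsilon n))$ is dominated by the Poisson integral of its boundary values. It is at least $\log2$ wherever $\operatorname{Im}R=n$ and $|g|>\varepsilon$. By optional stopping and (2.1),
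$$\sigma_n(|g|>\varepsilon)\le\frac{n}{\log2}\int P_{z_0}v_n\,dm\longrightarrow0 .$$
So there are numbers $\varepsilon_n\to0$ and restrictions $\sigma_n'$ of $\sigma_n$ to compact subsets of $\mathbb D\cap\{|g|\le\varepsilon_n\}$ that have mass at least $1/2$ for large $n$.

*Step 3: passing to the limit.* Let $\nu$ be the weak\* limit of a subsequence of $\sigma_n'$. Then $\nu\ne0$, $\nu$ is carried by $\mathbb T$, and $\nu^\star\lesssim\Lambda$. By Lemma 4.1 the seminorms $k\mapsto\int|k|\,d\sigma_n'$ and $k\mapsto\int|k|\,d\nu$ are uniformly bounded on $\mathcal K$. Along the subsequence the former converge to the latter on the polynomials, and hence on all of $\mathcal K$. Therefore $\int|g|\,d\nu=0$. ∎

*Proof of Theorem 1.4.* Put $g=f/(1-b)$. If $f$ is outer and not cyclic, then Corollary 1.3 and Lemma 4.2 show that the radial zero set of $g$ is not $w$-polar.

Conversely, suppose that this set carries a positive measure $\nu\ne0$ with $\nu^\star\in L^2(w)$. By Lemma 4.1, integration against $\nu$ is a bounded functional on $\mathcal K$. It annihilates every $z^ng$, but not $1$. So $f$ is not cyclic. ∎

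## 5. Mates with finitely many zeros

Suppose that $E$ is finite, and fix an inner function $\Theta$. By Theorem 1.1 and Lemma 3.2, the invariant subspaces with inner divisor $\Theta$ are those that lie between
$$\mathcal M'=\operatorname{clos}\,\Theta aH^2\qquad\text{and}\qquad\mathcal M''=\mathcal H(b)\cap\Theta H^2 .$$
They correspond to the invariant subspaces of the compression $X$ of $M_z$ to $\mathcal X=\mathcal M''\ominus\mathcal M'$.

Let $Vq\perp\mathcal M'$. By Lemma 3.1 with $f=\Theta a$, the function $\bar q\Theta F$ is a Cauchy integral whose value at $0$ is $\langle\Theta a,Vq\rangle=0$. Hence $\Theta\bar q\in zN^+$. We define $q^*$ in $\mathbb D$ to be the meromorphic function $(\Theta\bar q)/\Theta$. Then (3.1) defines $R_{f,q}$ on both sides of $\mathbb T$.

**Lemma 5.1.** *Let $f\in\mathcal M''$ and $Vq\perp\mathcal M'$. Then $R_{f,q}|\mathbb D\in N^+$, $R_{f,q}(0)=-\langle f,Vq\rangle$, and $R_{f,q}$ extends analytically across $\mathbb T\setminus E$. Furthermore, $\sigma(X)\subseteq E$.*

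*Proof.* Let $f=Vp$, $\omega=p\bar qw$, and $G=q^*C(pw)$, so that $R_{f,q}=G-C\omega$. Since $\Theta$ divides $f$, we have $G|\mathbb D\in zN^+$. This gives the first two assertions.

Let $I$ be an open arc on which $|a|$ is bounded below. Then $w$ and $|1-b|$ are bounded below on $I$. Hence the boundary functions $G_+=\bar qf/(1-b)$ and $G_-=G_+-\omega$ are integrable on $I$.

A Smirnov function that is integrable on $I$ is the product of an $H^1$-function and an outer function that is unimodular on $I$, and the latter is analytic across $I$. So $G(r\xi)$ converges to $G_\pm$ in $L^1_{loc}(I)$ as $r\to1$ from either side. Thus $G$ and $C\omega$ have one-sided limits on $I$ in the sense of distributions, with the same jump $\omega$. By the distributional form of Painlevé's theorem, their difference is analytic across $I$.

If $f$ and $Vq$ lie in $\mathcal X$, then (3.2) gives, for large $|\lambda|$,
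$$\langle(\lambda-X)^{-1}f,Vq\rangle=\frac{R_{f,q}(\lambda)+\langle f,Vq\rangle}{\lambda}.$$
So every matrix coefficient of the resolvent extends analytically to $\mathbb C\setminus E$. By uniform boundedness, the Taylor series of the resolvent at a point of the unbounded component of the resolvent set converges in every disc about that point that misses $E$. Hence this component has no boundary point outside $E$, and $\sigma(X)\subseteq E$. ∎

We need two classical results. By Krein's theorem, an entire function that is in the Smirnov class of both the upper and the lower half-plane has zero exponential type. By de Branges's lemma ([7], Section 35, Lemma 8), if two entire functions of zero exponential type satisfy
$$\min(|\Phi_1(s)|,|\Phi_2(s)|)\le1/|\operatorname{Im}s|$$
for all nonreal $s$, then one of them vanishes identically.

*Proof of Theorem 1.5.* Let $\mathcal X_\zeta$, $\zeta\in E$, be the Riesz spectral subspaces of $X$. The Riesz projections are limits of polynomials in $X$. So the lattice of $X$ is the product of the lattices of the operators $X|\mathcal X_\zeta$.

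Suppose that $\mathcal M_1,\mathcal M_2$ are incomparable invariant subspaces between $\mathcal M'$ and $\mathcal M'\oplus\mathcal X_\zeta$. Choose $f_i=Vp_i\in\mathcal M_i$ and $Vq_j\perp\mathcal M_j$ such that $\langle f_1,Vq_2\rangle\ne0$ and $\langle f_2,Vq_1\rangle\ne0$. Write $R_{ij}=R_{f_i,q_j}$ and $\omega_{ij}=p_i\bar q_jw$. Then $R_{11}=R_{22}=0$, while $R_{12}$ and $R_{21}$ are nonzero and analytic off $\zeta$.

Since $R_{ij}+C\omega_{ij}=q_j^*\,C(p_iw)$, we have
$$(R_{12}+C\omega_{12})(R_{21}+C\omega_{21})=C\omega_{11}\cdot C\omega_{22}$$
off $\mathbb T$. Consequently,
$$\min(|R_{12}|,|R_{21}|)\le2\gamma,\qquad\gamma=\max_{i,j}|C\omega_{ij}| . \tag{5.1}$$

Substitute $\lambda=\zeta(s-i)/(s+i)$. Then $R_{12}$ and $R_{21}$ become entire functions of $s$ that vanish at $s=-i$. By Krein's theorem they have zero exponential type. The trivial estimate for Cauchy integrals and dominated convergence give
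$$\gamma\lesssim\frac{(1+|s|)^2}{|\operatorname{Im}s|},\qquad\gamma(iy)=o(|y|)\quad(y\to\pm\infty).$$

If both functions have at least two zeros, we divide each by a quadratic polynomial so that the quotients are entire. Then (5.1) contradicts de Branges's lemma.

Otherwise one of them, say $R_{12}$, is a nonzero multiple of $s+i$, by Hadamard's theorem. Then (5.1) shows that $R_{21}/(s+i)$ tends to $0$ at both ends of the imaginary axis. A function of zero exponential type that is bounded on a line is constant. So $R_{21}=0$, which is again a contradiction. ∎

## 6. Row Schur functions

Let $B$ be a Schur function with values in $\mathcal B(\mathcal D,\mathbb C)$, where $\mathcal D$ is separable. Assume that $B(0)=0$ and that $B$ has the mate $a$. Since $(B,a)$ is a Schur function, $k\mapsto ak$ is a contraction from $H^2$ into $\mathcal H(B)$.

We have $I-B^*B\ge|a|^2I$ on $\mathbb T$. By Devinatz's factorization theorem ([20], Section V.7) there is an outer function $A$ with $A^*A=I-B^*B$. The contraction $Ay\mapsto ay$ commutes with the shift, so it is multiplication by a Schur function $\Omega$. Then $\Omega A=aI$ and $A\Omega=aI$, and $\varphi=B\Omega/a$. For finite rows the model that follows is in [2]; see also [13].

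The column $\Xi=\binom BA$ is inner. Put
$$K=\big(H^2\oplus H^2(\mathcal E)\big)\ominus\Xi H^2(\mathcal D).$$
The upper left entry of the reproducing kernel of $K$ is the kernel of $\mathcal H(B)$. The map $(f,f_1)\mapsto f$ is one-to-one on $K$, because $A$ is outer. So this map is unitary from $K$ onto $\mathcal H(B)$.

We write $f_2=B^*f+A^*f_1$, which is orthogonal to $H^2(\mathcal D)$. Since $A(0)$ is invertible, there is $e\in\mathcal E$ with $(zf,zf_1+e)\in K$. Thus $M_z$ is bounded.

For $x\in\mathcal H(B)$ put $h_x=x-\varphi x_1$. The map $(u,v)\mapsto u-\varphi v$ annihilates $\Xi H^2(\mathcal D)$. Hence
$$\{h_x:x\in\mathcal H(B)\}=H^2+\varphi H^2(\mathcal E)\subseteq H^2/a .$$

**Lemma 6.1.** *Let $(f^i)$ and $(x^i)$ be square summable sequences in $\mathcal H(B)$. Then $\sum_i\langle z^nf^i,x^i\rangle=0$ for all $n\ge0$ if and only if $\sum_if^i\,\overline{h_{x^i}}\in z\mathcal W^+$. In particular, $x\perp[f]$ if and only if $f\overline{h_x}\in z\mathcal W^+$.*

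*Proof.* We first treat a single pair $f,x$. From $\bar f\varphi+f_1^*=f_2^*\Omega/a$ we obtain
$$\bar fh_x=\omega-\frac{f_2^*\Omega x_1}{a},\qquad\omega=\bar fx+f_1^*x_1 .$$
Here $\omega\in L^1$, $\int\omega\,dm=\langle x,f\rangle$, and $f_2^*\Omega x_1\in zH^1$. By (2.2),
$$\bar fh_x=S+\bar U,\qquad S\in N^+,\quad U\in z\mathcal W^+,\quad S(0)=\langle x,f\rangle .$$
By Lemma 2.1, the conditions $S\in N^+$ and $U\in z\mathcal W^+$ determine $S$ and $U$ uniquely. If we replace $f$ by $zf$, then
$$\overline{zf}\,h_x=LS+\overline{z\big(\overline{S(0)}+U\big)},$$
so $S$ is replaced by $LS$. Thus the Taylor coefficients of $S$ are $\langle x,z^nf\rangle$. By uniqueness, $S=0$ if and only if $f\overline{h_x}\in z\mathcal W^+$.

The $L^1$-norms of $\omega$ and $f_2^*\Omega x_1$ are at most $\|f\|\|x\|$. So the same argument applies to sums. ∎

Two consequences will be used. First, if $u\in H^\infty$ and $f,uf\in\mathcal H(B)$, then
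$$uf\in[f]. \tag{6.1}$$
Second, the polynomials are dense. Indeed, if $x\perp[1]$, then $h_x=0$ by Lemmas 6.1 and 2.1. So $(x,x_1)=\Xi y$ with $y=\Omega x_1/a$. Since $\Xi$ is inner, $y$ is square integrable, and hence $y\in H^2(\mathcal D)$. Therefore $x=0$.

The next lemma is in [2] for finite rows. See [11] for related index estimates.

**Lemma 6.2.** *Let $\mathcal M$ be an invariant subspace of $\mathcal H(B)$, and suppose that $\lambda\in\mathbb D$ is not a common zero of $\mathcal M$. Then $\mathcal M=[P_{\mathcal M}K^B_\lambda]$.*

*Proof.* Choose $g\in\mathcal M$ with the least order of vanishing at $0$, and let $f\in\mathcal M$ vanish to higher order. For $x\perp\mathcal M$, Lemma 6.1 gives $f\overline{h_x}=zU_f$ and $g\overline{h_x}=zU_g$ with $U_f,U_g\in\mathcal W^+$. Since $gU_f=fU_g$, we have $U_f(0)=0$. By the same lemma, $x$ is orthogonal to $f/z=Lf$. Thus $f\in z\mathcal M$, and $\dim\mathcal M\ominus z\mathcal M=1$.

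By Theorem 4.6 of [15], an analytic expansive operator with one-dimensional cokernel is unitarily equivalent to $(M_z,\mathcal H(\Gamma))$ for a row Schur function $\Gamma$ with $\Gamma(0)=0$. We apply this to $M_z|\mathcal M$, and claim that $\Gamma$ has a mate.

Choose a bounded outer function $u$ such that $ug$ is bounded. By (6.1), $k\mapsto augk$ is a nonzero bounded map from $H^2$ into $\mathcal M$, and it intertwines the shifts. Transferred to $\mathcal H(\Gamma)$, it is multiplication by some nonzero $\psi\in H^2$. Applying the adjoint to reproducing kernels gives $|\psi|^2\lesssim1-\Gamma\Gamma^*$ in $\mathbb D$. This proves the claim.

Hence the polynomials are dense in $\mathcal H(\Gamma)$, and $\ker(M_z-\lambda)^*$ is spanned by $K^\Gamma_\lambda$. So $P_{\mathcal M}K^B_\lambda$ corresponds to a nonzero multiple of $K_\lambda^\Gamma$. This function is invertible in $H^\infty$, and therefore it is cyclic by (6.1). ∎

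*Proof of Theorem 1.6.* For $h=h_x$ put
$$\mathcal M_h=\{f\in\mathcal H(B):f\bar h\in z\mathcal W^+\}.$$
By Lemma 6.1 this is the largest invariant subspace that is orthogonal to $x$. If $\Theta\bar h\in zN^+$, then the set in the theorem equals $\mathcal M_h\cap\Theta H^2$. It is closed and invariant, and it contains $\Theta a$.

Conversely, let $\mathcal M\ne(0)$ be invariant, and choose $\lambda$ as in Lemma 6.2. Put
$$x=K^B_\lambda-P_{\mathcal M}K^B_\lambda,\qquad h=h_x.$$
Then $\mathcal M\subseteq\mathcal M_h$ and $x\perp\mathcal M_h$. So $K^B_\lambda$ has the same projection onto $\mathcal M$ and onto $\mathcal M_h$. By Lemma 6.2, $\mathcal M=\mathcal M_h$.

Let $\Theta$ be the inner divisor of $\mathcal M$. Since $f\bar h\in zN^+$ for all $f\in\mathcal M$, we have $\Theta\bar h\in zN^+$. Thus $\mathcal M=\mathcal M_h\cap\Theta H^2$ has the stated form.

Finally, a weak\* continuous functional on $\mathcal B(\mathcal H(B))$ has the form $Y\mapsto\sum_i\langle Yf^i,x^i\rangle$ with square summable sequences. If it annihilates the powers of $M_z$, then $\sum_if^i\,\overline{h_{x^i}}\in z\mathcal W^+$. This remains true after multiplication by any multiplier, because multipliers are bounded. By Lemma 6.1 the functional annihilates all multipliers. ∎

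## 7. Examples

**Example 7.1.** *One boundary point can carry a continuum of invariant subspaces.* Use the variable $s$ with $z=(s-i)/(s+i)$. Let $w$ be the weight that equals a constant $\kappa$ for $s>0$ and $\kappa e^{-2\sqrt{|s|}}$ for $s<0$, and let $b$ correspond to $w$. Take $\operatorname{Im}\sqrt s>0$ off $[0,\infty)$. For $0\le t\le1$ put
$$h_t=\cos(t\sqrt s),\qquad g_t=\frac{(s+i)\,e^{it\sqrt s}}{(\sqrt s+i)^2}.$$
Both functions are outer. Since $h_t$ is real on the boundary and $h_t^2w$ is bounded, the pair $(1,h_t)$ is admissible.

The function $g_t$ is bounded and analytic off $[0,\infty)$, and it vanishes at $z=\infty$. So it is the Cauchy integral of a bounded function that is supported where $w=\kappa$. Hence $f_t=(1-b)g_t\in\mathcal H(b)$.

The product $g_th_u$ is bounded for $s>0$, and its modulus is comparable to $e^{(u-t)\sqrt{|s|}}$ for $s<0$. Thus $f_t\in\mathcal M(1,h_u)$ if and only if $u\le t$, and the subspaces $\mathcal M(1,h_u)$ are all distinct.

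For $t>0$ the outer function $f_t$ is not cyclic. The radial zero set of $g_t$ is the point $z=1$, and this point is $w$-polar. So Theorem 1.4 fails without a hypothesis on $w$.

**Example 7.2.** *Inner and outer factors cannot be treated separately.* For harmonically weighted Dirichlet spaces, Richter and Sundberg [16] proved that $[\Theta f]=\Theta H^2\cap[f]$ when $f$ is outer and $\Theta f$ is in the space. Let
$$\Theta=z\exp\frac{z+1}{z-1},\qquad c=\frac{1+z}2,\qquad b=\Theta c,\qquad a=\frac{1-z}2 .$$

We claim that every outer function in $\mathcal H(b)$ is cyclic. Otherwise Theorem 1.6 gives a nonzero $h\in H^2+(b/a)H^2$ with $\bar h\in zN^+$. Then $ah$ and its conjugate both lie in $H^2$, so $ah$ is a nonzero constant. But every function in $aH^2+bH^2$ has radial limit $0$ at $1$.

On the other hand, $\mathcal H(b)=K_\Theta\oplus\Theta\mathcal H(c)$, and $aH^2$ is a closed subspace of codimension one in $\mathcal H(c)$ [17]. Hence $[\Theta a]=\Theta aH^2$ is strictly smaller than $\Theta H^2\cap[a]=\Theta\mathcal H(c)$.

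**Example 7.3.** *The lattice need not be modular.* Baranov, Belov, and Borichev [5] constructed a set $\Lambda\subseteq\mathbb R$ whose reproducing kernels $k_\lambda$ are complete and minimal in the Paley–Wiener space $PW_\pi$, but not hereditarily complete. Let $G$ be its generating function, and put $G_\lambda=G/(s-\lambda)$. Then there is a partition $\Lambda=\Lambda_1\cup\Lambda_2$ for which the system
$$\{G_\lambda\}_{\lambda\in\Lambda_1}\cup\{k_\lambda\}_{\lambda\in\Lambda_2}$$
is incomplete. By Young's theorem [21], the system $\{G_\lambda\}_{\lambda\in\Lambda}$ is complete.

Let $w$ be the weight proportional to $|G|^2$. The map $\Phi\mapsto(s+i)\Phi/G$ is a multiple of an isometry from $PW_\pi$ into $L^2(w)$, and it sends each $G_\lambda$ to an eigenvector of $L$ in $H^2(w)$. So we may regard $PW_\pi$ as an $L$-invariant subspace of $H^2(w)$. By biorthogonality, the $k_\lambda$ are eigenvectors of the adjoint of $L|PW_\pi$. Therefore the subspaces
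$$\mathcal N_j=\bigvee_{\lambda\in\Lambda_j}G_\lambda\quad(j=1,2),\qquad\mathcal N_3=\{\Phi\in PW_\pi:\Phi|\Lambda_2=0\}$$
are $L$-invariant. They satisfy
$$\mathcal N_1\subsetneq\mathcal N_3,\qquad\mathcal N_1\vee\mathcal N_2=PW_\pi,\qquad\mathcal N_2\cap\mathcal N_3=(0).$$
Hence the lattice of $(M_z,\mathcal H(b))$ is not modular, in contrast to the distributive lattices of Beurling's theorem and Theorem 1.5.
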